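\documentclass{amsart}
\usepackage{a4wide,amssymb}

\def\Z{{\mathbb Z}}
\def\Id{{\sf Id}}
\def\CW{{\sf CW}(2,3)}
\newcommand{\tp}{\otimes}
\newcommand{\Ker}{{\sf Ker}}
\newcommand{\cok}{{\sf Coker}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\cro}{{\sf cr}}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\newtheorem{Rem}[Pro]{Remark}

\begin{document}

\title{Square groups and flat three-types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Let $Q$ be a square group. It determines a quadratic endofunctor $(-)\tp Q$ of
the category of groups \cite{square}. Apply this functor in each degree to
Milnor's simplicial group $F_*$, which models $\Omega S^2$, and pass to the
classifying space. The result
$$e(Q)=B(F_*\tp Q)$$
lies in $\CW$, the homotopy category of pointed connected CW-complexes with
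homotopy groups concentrated in degrees $2$ and $3$. Baues and Pirashvili
\cite{BP} asked which spaces occur.

They found one restriction. For an abelian group $A$ let
$\Psi(A)=\Ker(A\tp A\to\Lambda^2A)$ be the subgroup generated by the elements
$a\tp a$. A space $X\in\CW$ is \emph{flat} if its $k$-invariant
$\Gamma(\pi_2X)\to\pi_3X$ factors through the natural map
$\Gamma(\pi_2X)\to\Psi(\pi_2X)$. They showed that $e(Q)$ is always flat, and
proposed the converse.

\medskip

{\bf Conjecture} \cite{BP}. Each flat $X\in\CW$ has the homotopy type of $e(Q)$
for some square group $Q$.

\medskip

The main theorem of \cite{BP} confirms this when $\pi_2X$ belongs to the class
$\bf A$ of direct sums of groups $A$ each of which is cyclic, or is uniquely
$2$-divisible, or satisfies $\Ext(A,Sym^2A)=0$. We give a short proof of that
theorem. It makes no use of the hypothesis on $\pi_2X$, so it proves the whole
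conjecture (Theorem \ref{main}).

The only earlier proof known to us is the one in \cite{BP}. It starts from a
presquare group built on $A\tp A$ and tries to lift it to a square group. This
meets an obstruction in $\Ext(A,Sym^2A)$, which is nonzero already for
$A=\Z/2^n\Z$. These cyclic groups are then treated separately, and direct sums
are reached by computing coproducts of square groups.

Our method is to enlarge $A\tp A$. We adjoin, for each $a\in A$, a solution $m$
of the equation
$$m+\tau m=a\tp a,$$
where $\tau$ extends the interchange of factors. The set of all solutions
$(a,m)$ is the group $Q_e$, and the right exactness of $\Ext$ supplies
$Q_{ee}$. Presquare groups, obstruction theory, coproducts and the division into
cases are not needed. The construction consists of Lemmas \ref{inv} and
\ref{ext} and Proposition \ref{constr}. Section \ref{spaces} only translates the
problem into algebra. That translation is due to \cite{BP}, but we prove it
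directly, so that no statement of \cite{BP} is used.

Two ingredients of the construction are borrowed. The pushout in Lemma
\ref{ext} plays the part of the pushforward of \cite{BP}. The group of pairs
$(a,m)$ is, up to sign conventions, Petrov's maximal odd form parameter in the
Heisenberg group of a hermitian form \cite{petrov}. For abelian groups with
involution see Voronetsky \cite[\S 2]{vor}, where the maps $(a,m)\mapsto m$ and
$m\mapsto(0,m-\tau m)$ also appear.

\section{Two lemmas on abelian groups}

\subsection{An enlargement of the tensor square}
For an abelian group $A$ we put
$$M=(A\tp A)\oplus\bigoplus_{a\in A}\Z v_a,$$
where the second summand is free on symbols $v_a$. The formulas
$$\tau(a\tp b)=b\tp a,\qquad \tau(v_a)=a\tp a-v_a$$
define an endomorphism of $M$ with $\tau^2=\Id$.

\begin{Le}\label{inv}
The subgroup of $M$ fixed by $\tau$ is $\Psi(A)$.
\end{Le}

\begin{proof}
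Clearly $\Psi(A)$ is fixed. Let $\tau m=m$. Since $\tau$ acts as $-1$ on the
free abelian group $M/(A\tp A)$, we have $m\in A\tp A$. Tensor products commute
with filtered colimits, so $m$ is the image of a fixed element of $A'\tp A'$ for
some finitely generated subgroup $A'\subset A$. We may therefore assume that $A$
is a direct sum of cyclic groups $A_1,\dots,A_n$, with generators
$a_1,\dots,a_n$. Now $\tau$ interchanges the summands $A_i\tp A_j$ and
$A_j\tp A_i$. Hence $m$ is an integral combination of the elements $a_i\tp a_i$
and
$$a_i\tp a_j+a_j\tp a_i=(a_i+a_j)\tp(a_i+a_j)-a_i\tp a_i-a_j\tp a_j,$$
all of which lie in $\Psi(A)$.
\end{proof}

\subsection{Surjections with a prescribed kernel}

\begin{Le}\label{ext}
Let $\delta:M\to K$ and $f:\Ker(\delta)\to C$ be any homomorphisms of abelian
groups. Then there are an exact sequence of abelian groups
$$0\to C\to L\overset{p}{\longrightarrow}K\to0$$
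and a homomorphism $\varphi:M\to L$ which extends $f$ and satisfies
$p\varphi=\delta$.
\end{Le}

\begin{proof}
Push out the sequence $0\to\Ker(\delta)\to M\to\delta(M)\to0$ along $f$. This
gives an extension $0\to C\to L'\to\delta(M)\to0$ and a homomorphism $M\to L'$
which extends $f$ and lifts $\delta$. The restriction
$\Ext(K,C)\to\Ext(\delta(M),C)$ is onto, because $\Ext^2$ vanishes over $\Z$. So
the extension $L'$ is isomorphic to $p^{-1}(\delta(M))$ for some extension
$p:L\to K$ with kernel $C$. Take for $\varphi$ the composite $M\to L'\to L$.
\end{proof}

\section{The three-type of a square group}\label{spaces}

\subsection{Three-types and the Hopf map}
For $X\in\CW$, composition with the Hopf map $\eta:S^3\to S^2$ is a function
$\eta^*:\pi_2X\to\pi_3X$. Under the isomorphism
$H^4(K(\pi_2,2);\pi_3)\cong{\sf Hom}(\Gamma(\pi_2),\pi_3)$ the $k$-invariant of
$X$ is the homomorphism $\gamma(a)\mapsto\eta^*(a)$, where $\gamma$ is
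Whitehead's universal quadratic map. Thus \emph{two objects of $\CW$ are homotopy
equivalent if and only if there are isomorphisms of their groups $\pi_2$ and
$\pi_3$ which commute with $\eta^*$}. These facts are classical
\cite{EM}, \cite{whitehead}.

The map $\Gamma(A)\to\Psi(A)$ sends $\gamma(a)$ to $a\tp a$. So $X$ is flat
exactly when there is a homomorphism
\begin{equation}\label{flat}
f:\Psi(\pi_2X)\to\pi_3X\quad\text{with}\quad f(a\tp a)=\eta^*(a)
\ \text{ for all } a\in\pi_2X.
\end{equation}

\subsection{Square groups and their functors}
We write all groups additively.

\begin{De}[\cite{square}]
A \emph{square group} $Q$ consists of a group $Q_e$, an abelian group $Q_{ee}$, a
homomorphism $P:Q_{ee}\to Q_e$ and a function $H:Q_e\to Q_{ee}$. The expression
$(x\mid y)=H(x+y)-H(x)-H(y)$ must be additive in each variable, and for
$x,y\in Q_e$ and $c\in Q_{ee}$ one must have
$$(Pc\mid x)=0=(x\mid Pc),\qquad P(x\mid y)=x+y-x-y,\qquad PHP(c)=2P(c).$$
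\end{De}

For a group $G$, the group $G\tp Q$ has generators $g\tp x$ and $[g,h]\tp c$,
where $g,h\in G$, $x\in Q_e$ and $c\in Q_{ee}$. The first symbol is additive in
$x$, the second is central and additive in each of $g,h,c$, and
$$(g+h)\tp x=g\tp x+h\tp x+[g,h]\tp H(x),\qquad [g,g]\tp c=g\tp P(c).$$
Expanding $(g+h)\tp(x+x)$ in the two possible orders and cancelling, we get
\begin{equation}\label{comm}
h\tp x+g\tp x-h\tp x-g\tp x=[g,h]\tp(x\mid x).
\end{equation}

From the equivalence between square groups and quadratic functors \cite{square}
we need only the values of the cross-effects of $(-)\tp Q$. Let $F$ be a free
group with basis $u_1,\dots,u_n$. Setting one $u_i$ equal to zero gives a map from
$F$ to the free group on the other generators. Let $\cro_n\subset F\tp Q$ be the
intersection of the kernels of the $n$ induced maps. Then $\cro_n=0$ for $n\geq3$,
and there are isomorphisms
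\begin{equation}\label{cross}
Q_e\cong\cro_1,\ \ x\mapsto u_1\tp x,\qquad\qquad
Q_{ee}\cong\cro_2,\ \ c\mapsto[u_1,u_2]\tp c.
\end{equation}

\subsection{The invariants of $e(Q)$}
Milnor's group $F_*$ is the reduced free group on the simplicial circle, and
$BF_*\simeq S^2$ \cite{milnor}. Explicitly, $F_n$ is free on $t_1,\dots,t_n$, and
each simplicial operator sends a generator to a generator or to $0$. The faces
are
$$d_it_j=t_j\ \ (j\leq i),\qquad d_it_j=t_{j-1}\ \ (j>i),$$
where $t_0$ and $t_n$ are read as $0$ in $F_{n-1}$. We fix the equivalence
$BF_*\simeq S^2$ so that $t_1\in F_1$ represents the identity of $S^2$. For any
simplicial group $G_*$, the group $\pi_{n+1}BG_*$ is naturally the $n$-th homology
of the Moore complex $N_n=\bigcap_{i<n}\Ker(d_i)$, whose boundary is $d_n$.

\begin{Pro}\label{dict}
For any square group $Q$ the space $e(Q)$ lies in $\CW$. There are isomorphisms
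$\pi_2e(Q)\cong\cok(P)$ and $\pi_3e(Q)\cong\Ker(P)$ under which
$\eta^*(\bar x)=(x\mid x)$, where $\bar x$ is the class of $x\in Q_e$.
\end{Pro}

\begin{proof}
The elements $u_1=t_1$ and $u_j=-t_{j-1}+t_j$, $1<j\leq n$, form a basis of $F_n$.
For $i<n$ the face $d_i$ kills $u_{i+1}$ and carries the other $u_j$ bijectively to
the corresponding basis of $F_{n-1}$. So the Moore complex of $F_*\tp Q$ has
$N_0=0$ and $N_n=\cro_n$ for $n\geq1$. Moreover
$$d_2([u_1,u_2]\tp c)=[t_1,-t_1]\tp c=-(t_1\tp P(c)).$$
By (\ref{cross}) the Moore complex is therefore $-P:Q_{ee}\to Q_e$, placed in
degrees $2$ and $1$. This gives the homotopy groups.

To find $\eta^*$ we use the commutator $w=t_2+t_1-t_2-t_1\in F_2$ (compare
\cite{kan}). All its faces vanish, so it represents $r\eta\in\pi_3S^2=\Z\eta$ for
some integer $r$. For $x\in Q_e$ the rule $t_j\mapsto t_j\tp x$ defines a
simplicial homomorphism $F_*\to F_*\tp Q$, and the induced map $S^2\to e(Q)$
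represents $\bar x$. By (\ref{comm}) this homomorphism sends $w$ to
$$[t_1,t_2]\tp(x\mid x)=u_1\tp P(x\mid x)+[u_1,u_2]\tp(x\mid x)
=[u_1,u_2]\tp(x\mid x).$$
Hence $r\,\eta^*(\bar x)=(x\mid x)$ in $\Ker(P)$, for all $Q$ and $x$. In the
square group with $Q_e=Q_{ee}=\Z$, $P=0$ and $H(x)=x(x-1)/2$ one has
$(1\mid1)=1$. This forces $r=\pm1$. It remains to multiply the isomorphism
$\pi_3e(Q)\cong\Ker(P)$ by $r$.
\end{proof}

\section{Realization of flat three-types}

\subsection{A square group with given invariants}

\begin{Pro}\label{constr}
Let $A$ and $C$ be abelian groups and let $f:\Psi(A)\to C$ be a homomorphism.
There is a square group $Q$ with $\cok(P)=A$, $\Ker(P)=C$ and
$(x\mid x)=f(\bar x\tp\bar x)$ for all $x\in Q_e$.
\end{Pro}

\begin{proof}
Take $M$ and $\tau$ as in Lemma \ref{inv}, and let $K=\{m\in M: \tau m=-m\}$. Put
$$Q_e=\{(a,m)\in A\times M:\ m+\tau m=a\tp a\},$$
$$(a,m)+(b,n)=(a+b,\ m+n+a\tp b).$$
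The sum lies in $Q_e$, because $\Id+\tau$ sends its second entry to
$$a\tp a+b\tp b+a\tp b+b\tp a=(a+b)\tp(a+b).$$
Addition is associative since $a\tp b$ is bilinear. The zero is $(0,0)$, and the
negative of $(a,m)$ is $(-a,\tau m)$. Thus $Q_e$ is a group. The projection
$Q_e\to A$ is onto, as $(a,v_a)\in Q_e$, and its kernel is the central subgroup
$0\times K$.

The homomorphism $\delta=\Id-\tau$ maps $M$ into $K$, and its kernel is $\Psi(A)$
by Lemma \ref{inv}. Apply Lemma \ref{ext} to $\delta$ and $f$. It gives a
surjection $p:L\to K$ with kernel $C$ and an extension $\varphi:M\to L$ of $f$ with
$p\varphi=\Id-\tau$. Define
$$Q_{ee}=L,\qquad H(a,m)=\varphi(m),\qquad P(c)=(0,p(c)).$$

We check the axioms. For $x=(a,m)$ and $y=(b,n)$ we have
$(x\mid y)=\varphi(a\tp b)$. This is additive in each variable, and it vanishes if
$x$ or $y$ is in the image of $P$. Comparing $x+y$ with $y+x$, we get
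$$x+y-x-y=(0,\ a\tp b-b\tp a)=(0,\ p\varphi(a\tp b))=P(x\mid y).$$
Since $\tau=-1$ on $K$, we also have
$$PHP(c)=(0,\ (\Id-\tau)p(c))=(0,\ 2p(c))=2P(c).$$
So $Q$ is a square group. The image of $P$ is $0\times K$, whence $\cok(P)=A$.
Finally $\Ker(P)=\Ker(p)=C$, and $(x\mid x)=\varphi(a\tp a)=f(a\tp a)$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{The}\label{main}
A space $X\in\CW$ is homotopy equivalent to $e(Q)$ for some square group $Q$ if
and only if it is flat.
\end{The}

\begin{proof}
Let $X$ be flat. Apply Proposition \ref{constr} to $A=\pi_2X$, $C=\pi_3X$ and the
homomorphism $f$ of (\ref{flat}). By Proposition \ref{dict}, the space $e(Q)$ has
homotopy groups $A$ and $C$, and its operation $\eta^*$ is $a\mapsto f(a\tp a)$.
These are the invariants of $X$, so $e(Q)\simeq X$.

Conversely, let $Q$ be any square group and put $A=\cok(P)$. The pairing
$(x\mid y)$ induces a homomorphism $A\tp A\to Q_{ee}$. Since $P(x\mid x)=0$, it
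restricts to a homomorphism $\Psi(A)\to\Ker(P)$. By Proposition \ref{dict} this
restriction satisfies (\ref{flat}), so $e(Q)$ is flat.
\end{proof}

\begin{Rem}
Theorem \ref{main} is strictly stronger than the theorem of \cite{BP}. For
instance, the torsion subgroup $T$ of $\prod_{n\geq1}\Z/2^n\Z$ is not in $\bf A$.
Indeed, a nonzero summand $A$ of $T$ contains $\Z/2\Z$ and has $A\neq2A$. So it is
not $2$-divisible, and $\Ext(A,Sym^2A)$ maps onto
$\Ext(\Z/2\Z,Sym^2A)=Sym^2(A/2A)\neq0$. Thus $T$ could lie in $\bf A$ only as a
direct sum of cyclic $2$-groups. This is impossible, because $T$ is uncountable
while $T/2T$, a quotient of $\bigoplus_n\Z/2^n\Z$, is countable.
\end{Rem}

\end{document}
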